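\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,tikz}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sG}{\mathcal{G}}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Affine Isoperimetric Inequality\\[2pt]
for Polygons in $\RR^3$}\\[1.2\baselineskip]
(Claude. Autonomous unpublished manuscript)\\[1.2\baselineskip]
{\bf ABSTRACT}
\end{center}
Hass and Lagarias showed that a closed polygon with $n$ edges embedded in
$\RR^3$ bounds an embedded oriented triangulated surface with at most $7n^2$
triangles. We give a simpler proof, which lowers the bound to $4n^2$.
Vertical walls are attached to the polygon, switching between upward and
downward at every crossing of a projection, and are closed off by horizontal
lids. The result is already an embedded oriented surface, so no crossing has
to be smoothed and no twisted band has to be inserted.

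\section{Introduction}

The classical isoperimetric inequality bounds the area needed to span a closed
curve by a constant times the square of its length. Hass and
Lagarias~\cite{HL02,HL03} studied an affine version, in which the curve is a
polygon, its length is the number $n$ of its edges, and the area of a surface
is the number $t$ of its triangles. In the plane $n-2$ triangles suffice. In
$\RR^3$ the polygon may be knotted. Their main theorem
\cite[Theorem~1.1]{HL02} states that it still bounds an embedded oriented
surface with $t\le 7n^2$, provided that its edges may be subdivided.

We prove this theorem in the following slightly stronger form.

\begin{theorem}\label{upper}
Let $P$ be a closed polygon with $n$ edges embedded in $\RR^3$. Then some
subdivision of $P$ is the boundary of an embedded oriented triangulated PL
surface with at most $4n^2-9n$ triangles. If $P$ has a regular projection with
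$c$ crossings, then $3n+8c$ triangles suffice.
\end{theorem}

The proof in \cite{HL02,HL03} follows the algorithm of Seifert~\cite{Se34}.
Four auxiliary vertices are placed very near each crossing, and chords between
them are used to alter the diagram into a union of disjoint circuits. The
circuits are ranked by nesting, and a bowl with vertical sides is hung below
each. Finally the bowls are joined by a triangulated half-twisted band at each
crossing. The total is at most $3n+14c$ triangles.

The surgery at the crossings is needed because two Seifert circles touch at
each crossing, so that two bowls hung below them would collide along a vertical
line. We avoid the collision by putting these two bowls on opposite sides of
the polygon, one below and one above. They then meet exactly in the vertical
segment between the two strands, and this is the gluing that the band was
meant to supply. The auxiliary vertices, the altered diagram and the bands all
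disappear, and the orientation can be read off from the direction of $P$.

Several ingredients are borrowed. The circuits below are Seifert's circles,
and the bowls with vertical sides come from \cite{HL02}. It is classical that
Seifert circles can be two-colored so that circles meeting at a crossing have
different colors. The freedom to cap a circle on either side of the projection
plane is familiar from state surfaces and Murasugi sums, see
Ozawa~\cite{Oz11} and Kindred~\cite{Ki24}, and Turaev~\cite{Tu87} caps two
families of circles on opposite sides to obtain a closed surface. The point
here is that choosing the side by the color makes the bands unnecessary. We do
not know of an earlier use of this observation.

The quadratic order in Theorem~\ref{upper} cannot be reduced. Using torus
knots, Hass and Lagarias found polygons, for infinitely many $n$, that require
at least $\frac12n^2-3n+5$ triangles \cite[Theorem~1.2]{HL02}. Let $\gamma$ be
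their {\em asymptotic isoperimetric constant}, the upper limit as $n\to\infty$
of $n^{-2}$ times the number of triangles required by the worst polygon with
$n$ edges. They obtained $\frac12\le\gamma\le7$, and remarked in the preprint
of \cite{HL03}, without details, that a modified construction would lower the
$7$. Their lower bound and Theorem~\ref{upper} give
$$
\tfrac12\le\gamma\le4 .
$$

\section{Upper Bound}

We use two standard facts. In both, a polygon may have vertices at which the
angle is straight.

\begin{itemize}
\item[(A)] Every polygon embedded in $\RR^3$ has a {\em regular} orthogonal
projection to a plane. This means that there are finitely many multiple
points, each is a double point, and none is the image of a vertex
\cite[Chapter~I, \S3]{CF63}. The double points are called {\em crossings}.
\item[(B)] A simple plane polygon with $m$ vertices bounds a disk, which can be
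cut by diagonals into $m-2$ triangles \cite[Theorem~3.1]{BCKO}.
\end{itemize}

\noindent{\bf Proof of Theorem~\ref{upper}:}
Orient $P$ and fix a regular projection with $c$ crossings. Two edges cross at
most once and adjacent edges do not cross, so $c\le n(n-3)/2$. Choose affine
coordinates in which the projection is $(x,y,z)\mapsto(x,y)$ and $P$ lies in
the slab $|z|<1$. Over each crossing lie two points of $P$, an upper point $a$
and a lower point $b$. We call the vertical segment $[a,b]$ a {\em seam}.
Subdividing $P$ at the ends of the $c$ seams gives a polygon $P'$ with $n+2c$
edges. These project bijectively to the edges of a directed plane graph $\sG$.

\medskip
(1) {\em Circuits.} Color each face of $\sG$ black or white according to the
parity of the winding number of the projected curve around it, so that the two
sides of an edge have different colors. Give each edge of $\sG$, and the edge
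of $P'$ over it, the color of the face on its left.

At a vertex of $\sG$ that is not a crossing, the two edges have the same color.
At a crossing, picture one strand as heading east and the other as heading
north (Figure~\ref{fig}(i)). The edge arriving from the west and the edge
leaving to the north have the color of the northwest quadrant. The other two
edges have the colors of the southwest and northeast quadrants, which are both
the opposite color. Thus:
\begin{center}
$(*)$\quad {\em at a crossing, each color arrives on one strand and leaves on
the other.}
\end{center}
It follows that the black edges of $\sG$ form pairwise disjoint directed simple
closed polygons, and so do the white edges. We call these polygons
{\em circuits}. Each crossing lies on one circuit of each color, and circuits
have no other points in common.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
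\begin{scope}
\fill[black!15] (-1.3,0) rectangle (0,1.3);
\fill[black!15] (0,-1.3) rectangle (1.3,0);
\draw[->,very thick] (-1.3,0)--(0,0)--(0,1.3);
\draw[->,thick,dashed] (0,-1.3)--(0,0)--(1.3,0);
\node at (0,-1.75) {(i)};
\end{scope}
\begin{scope}[xshift=4cm]
\filldraw[fill=black!15] (-1.3,-1.3)--(-1.3,.4)--(0,.4)--(0,-.4)
   --(1.3,-.4)--(1.3,-1.3)--cycle;
\draw (0,-1.3)--(0,-.4);
\draw[->,very thick] (-1.3,.4)--(0,.4)--(0,-.4)--(1.3,-.4);
\node[above] at (0,.4) {$a$};
\node[left] at (0,-.4) {$b$};
\node at (0,-1.75) {(ii)};
\end{scope}
\begin{scope}[xshift=8cm]
\draw (-1.3,-.4)--(-1.3,1.3)--(1.3,1.3)--(1.3,.4);
\draw (0,.4)--(0,1.3);
\draw[->,thick,dashed] (-1.3,-.4)--(0,-.4)--(0,.4)--(1.3,.4);
\node[left] at (0,.4) {$a$};
\node[below] at (0,-.4) {$b$};
\node at (0,-1.75) {(iii)};
\end{scope}
\end{tikzpicture}
\caption{(i) A crossing, with black edges solid and white edges dashed.
(ii), (iii) The two black walls and the two white walls at this crossing,
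unfolded, when the eastbound strand is the upper one.}
\label{fig}
\end{figure}

\medskip
(2) {\em Bowls.} Let $C$ be a circuit, let $D_C$ be the plane disk it bounds,
and put $h_C=1+\mathrm{area}(D_C)$. The {\em lid} of $C$ is
$D_C\times\{h_C\}$ if $C$ is white, and $D_C\times\{-h_C\}$ if $C$ is black.
Join each edge of $P'$ over $C$ to the corresponding edge of the lid by a
vertical trapezoid, called a {\em wall}. So white walls rise from $P$ and black
walls hang from it. The lid and walls of $C$ make up the {\em bowl} $B_C$.

The walls of $C$ lie in the cylinder $C\times\RR$, and consecutive ones share a
vertical segment, so they form an annulus. Hence $B_C$ is an embedded disk. By
$(*)$, its boundary consists of the edges of $P'$ over $C$ together with the
seams over the crossings on $C$ (Figure~\ref{fig}(ii),(iii)). Orient $B_C$ so
that its boundary runs along these edges in the direction of $P$.

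\medskip
(3) {\em Intersections.} We claim that distinct bowls meet only in their common
seams.

Let $C$ and $C'$ be distinct circuits of the same color. They are disjoint, so
either $D_C$ and $D_{C'}$ are disjoint, in which case the bowls are too, or one
disk lies in the interior of the other. Say $D_{C'}$ lies in the interior of
$D_C$. Then $h_{C'}<h_C$, and the prism $D_{C'}\times[-h_{C'},h_{C'}]$, which
contains $B_{C'}$, misses both the walls and the lid of $C$.

Now let $C$ be black and $C'$ white. Then $B_C$ lies in $z<1$ and $B_{C'}$ lies
in $z>-1$, so neither meets the lid of the other. Their walls can meet only
over a crossing on both circuits. Over such a crossing, $B_C$ consists of the
segment from $a$ down to its lid, and $B_{C'}$ of the segment from $b$ up to
its lid. These segments intersect in the seam $[a,b]$, which proves the claim.

\medskip
Let $\Sigma$ be the union of the bowls. The seams are pairwise disjoint, and
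each is a boundary arc of exactly two bowls. By $(*)$, one of these two
boundaries arrives at $a$ and leaves from $b$, and the other arrives at $b$ and
leaves from $a$, so they traverse the seam in opposite directions. By (3),
therefore, $\Sigma$ consists of oriented disks glued in pairs along disjoint,
oppositely oriented boundary arcs. Thus $\Sigma$ is an embedded oriented
surface. Its boundary is made of the remaining boundary edges of the bowls,
which are exactly the edges of $P'$.

It remains to triangulate $\Sigma$. Regard each wall as a polygon whose
vertices are its four corners and any other seam ends lying on it. There are
just two such extra vertices for each crossing: $b$ lies on a side of the black
wall with corner $a$, and $a$ lies on a side of the white wall with corner $b$.
Any two of the walls and lids now meet, if at all, in common vertices and
edges. Triangulating each of them by (B) therefore gives a simplicial complex,
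with boundary $P'$. The $n+2c$ walls contribute $2(n+2c)+2c$ triangles. If
there are $s$ circuits, the lids have $n+2c$ edges in all and contribute
$n+2c-2s$ triangles. Hence
$$
t=3n+8c-2s\le 3n+8c\le 4n^2-9n. \qquad\Box
$$

\paragraph{Remarks.}
(1) The surface $\Sigma$ is connected, since every bowl meets $P$. It consists
of $s$ disks glued along $c$ arcs, so its genus is $(c-s+1)/2$, as for
Seifert's surface.

(2) In the arXiv versions of \cite{HL02,HL03}, the chords at a crossing are
selected by the coloring of the faces. Read literally, this produces a
checkerboard surface, which is non-orientable for the usual diagram of the
figure-eight knot. Selecting the chords by the orientation, as Seifert does,
corrects this without affecting their count. In the proof above the face colors
serve only to color the edges, and the circuits follow the orientation by
$(*)$.

\end{document}
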